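\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\epsilon}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Beyond the Stein--Tomas exponent]{An Agmon--Kato--Kuroda theorem beyond the Stein--Tomas exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the wave operators for $-\Delta+V$ on $L^2(\R^d)$, $d\ge2$, exist and are complete when $V\in L^q$, $(d+1)/2<q<(d+2)/2$, and the signed averages of $V$ over Knapp tubes decay slightly faster than the scale-invariant rate. The condition holds for every $V=\operatorname{div}Q$ with $V,Q\in L^q$, and for every $L^q$ potential with sufficiently sparse support. The limiting absorption principle holds off a set of energies of Hausdorff dimension less than $1/2$. The exponent $(d+2)/2$, the rate of decay of the averages and, for $d\ge3$, our bound on the dimension are optimal. The main tool is Tao's bilinear restriction theorem.
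\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $V$ be a real potential on $\R^d$, and set $H_0=-\Delta$, $H=H_0+V$. Scattering theory compares the two evolutions through the wave operators
\[
\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}.
\]
These are \emph{complete} if their ranges equal the absolutely continuous subspace $L^2_{\rm ac}(H)$. The Agmon--Kato--Kuroda theorem \cite{Ag}, \cite{KK} says that they exist and are complete, and that $H$ has no singular continuous spectrum, if $|V(x)|\le C(1+|x|)^{-1-\varepsilon}$. Its proof rests on the trace lemma for the sphere. Ionescu and Schlag \cite{IS} used the Stein--Tomas theorem instead, and reached the same conclusions for $V\in L^q$, $d/2<q\le(d+1)/2$, among other perturbations. Koch and Tataru \cite{KT2} excluded positive eigenvalues in this range.

Beyond $q=(d+1)/2$ new phenomena appear. The potentials of Ionescu and Jerison \cite{IJ} have a positive eigenvalue, and those of Yafaev \cite{Ya} have an additional scattering channel. Both are concentrated on tubes of length $\theta^{-2}$ and width $\theta^{-1}$, $\theta\to0$, the tubes of Knapp's example. What happens for larger $q$ is left open in \cite{IS}. At the far end, Becker and Yang \cite{BY} have shown that a slowly decaying potential can have pure point spectrum.

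Several positive results allow slow decay. For oscillating potentials $V=\operatorname{div}Q$ in $\R^3$, Denisov proved the presence of absolutely continuous spectrum \cite{De1} and the existence of wave operators for the wave equation \cite{De2}. Completeness is known under anisotropic pointwise bounds \cite{DKY}, \cite{Ko}. In one dimension there is a detailed theory outside a small set of energies \cite{CK}, \cite{Re}. We know of no completeness theorem for a translation invariant class of $L^q$ potentials with $q>(d+1)/2$, $d\geq2$, comparable to the one below.

We show that, up to a second critical exponent $q=(d+2)/2$, completeness can fail only if $V$ has large averages over Knapp tubes. At that exponent a different obstruction takes over. The main result is Theorem~\ref{main}. Its proof separates three kinds of scattering. Scattering between non-parallel directions is controlled at every energy by the bilinear restriction theorem. Forward scattering is controlled by the tube averages. Backward scattering is strong only for few energies, by orthogonality.

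We write $R_0(z)=(H_0-z)^{-1}$, $R_V(z)=(H-z)^{-1}$, and
\[
p=\frac{2d+2}{d-1},\qquad a(q)=2-\frac{d+1}{q}.
\]
With $D_0=\{|x|\le1\}$ and $D_j=\{2^{j-1}\le|x|\le2^j\}$, the Agmon--H\"ormander norms are $\|f\|_B=\sum_j2^{j/2}\|f\|_{L^2(D_j)}$ and $\|u\|_{B^*}=\sup_j2^{-j/2}\|u\|_{L^2(D_j)}$.

The Lebesgue norms used in \cite{IS} do not detect transversality, so we work with norms adapted to the energy $\lambda=k^2$, $k>0$. Choose unit vectors $e_1,\dots,e_J$ and a real smooth partition $1=\chi_0+\dots+\chi_J$. Here $\chi_0$ vanishes near the sphere $|\xi|=k$, and $\chi_j$ is supported in $\Lambda_j=\{|\xi-ke_j|\le k/10\}$ for $j\ge1$. In \emph{chart $j$} we write $x=(t,y)$ and $\xi=(\xi_t,\eta)$, where $t=x\cdot e_j$, and we set
\[
h(\eta)=(k^2-|\eta|^2)^{1/2},\qquad\sigma=\xi_t-h(\eta).
\]
Thus $|\xi|^2-\lambda=\sigma(\sigma+2h)$. The \emph{profile} of a function $w$ is $\widetilde w(t)=e^{-ith(D_y)}w(t,\cdot)$. Let $\mathcal V_j$ be the space of $w\in L^2$ with $\widehat w$ supported in $\Lambda_j$, with the quadratic variation norm
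\[
\|w\|_{(j)}=\sup_{t_0<\dots<t_n}\Big(\sum_i\|\widetilde w(t_{i+1})-\widetilde w(t_i)\|_{L^2(\R^{d-1})}^2\Big)^{1/2}.
\]
Let $\mathcal A$ be the union of the unit balls of $W^{1,2},\mathcal V_1,\dots,\mathcal V_J$. For $u\in W^{1,2}$ and $F\in W^{-1,2}$ we define
\[
\|u\|_Y=\|\chi_0(D)u\|_{W^{1,2}}+\sum_{j\ge1}\|\chi_j(D)u\|_{(j)},\qquad
\|F\|_X=\sup_{v\in\mathcal A}|\langle F,v\rangle|.
\]
Constants may depend on $k$ throughout. Our first estimate concerns the free resolvent.

\begin{theorem}\label{free}
For $0<|\eps|\le1$ we have $\|R_0(\lambda+i\eps)F\|_Y\le C\|F\|_X$, with $C$ independent of $\eps$.
\end{theorem}

For $0<\theta\le1$ and $e\in\Sp$ let $\varphi_{\theta,e}$ be the Gaussian of integral one given by
\[
\widehat{\varphi}_{\theta,e}(\xi)=\exp\big(-\theta^{-4}(\xi\cdot e)^2-\theta^{-2}|\xi-(\xi\cdot e)e|^2\big).
\]
Convolution with it averages over tubes of length $\theta^{-2}$ and width $\theta^{-1}$ in the direction $e$. For $V\in L^q$ and $k\ge0$ set
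\[
m_\theta(V,k)=\sup_{e\in\Sp}\big\|(e^{-2ike\cdot x}V)*\varphi_{\theta,e}\big\|_{L^q}.
\]
This quantity is nondecreasing in $\theta$ and at most $\|V\|_{L^q}$. We call $k>0$ \emph{nonresonant} for $V$ if $m_\theta(V,0)+m_\theta(V,k)=O(\theta^s)$ for some $s>a(q)$.

\begin{theorem}\label{form}
Let $d/2<r\le(d+1)/2<q<(d+2)/2$ and $V=V_0+V_1$, with $V_0\in L^r$ and $V_1\in L^q$. Assume that $k$ is nonresonant for $V_1$. Then for every $\varepsilon>0$ there are $A_\varepsilon,\rho_\varepsilon$ such that
\begin{equation}\label{small}
\|Vu\|_X\le\varepsilon\|u\|_Y+A_\varepsilon\|u\|_{L^2(|x|\le\rho_\varepsilon)}\qquad\text{for all }u\in W^{1,2}.
\end{equation}
\end{theorem}

\noindent\textbf{Definition.} \emph{Let $(d+1)/2<q<(d+2)/2$. A potential is $q$-admissible if $V=V_0+V_1$ with $V_0,V_1$ real, $V_0\in L^r$ for some $r\in(d/2,(d+1)/2]$, $V_1\in L^q$, and
\begin{equation}\label{tube}
\|V_1*\varphi_{\theta,e}\|_{L^q}\le C\theta^{s}\qquad\text{for all }\theta\in(0,1],\ e\in\Sp,
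\end{equation}
for some $s>a(q)$.}
\medskip

The rate $a(q)$ is the one that Young's inequality gives for a potential in $L^{(d+1)/2}$, and it tends to zero as $q\to(d+1)/2$. A $q$-admissible potential is form compact relative to $H_0$. We define $H$ as the form sum, and its essential spectrum is $[0,\infty)$. Set
\[
\beta=q-\frac{d+1}2\quad\text{if }d\ge3,\qquad\beta=\frac{2q-3}{2q-2}\quad\text{if }d=2.
\]
In both cases $\beta<1/2$.

\begin{theorem}\label{main}
Let $V$ be $q$-admissible.

(a) The wave operators $\Omega_\pm$ exist and are complete.

(b) There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension at most $\beta$ such that, for every $\lambda\in(0,\infty)\setminus\mathcal E$,
\begin{equation}\label{lap}
\sup_{0<|\eps|\le1}\|R_V(\lambda+i\eps)\|_{B+L^{p'}\to B^*\cap L^p}<\infty.
\end{equation}
The singular part of the spectral measure of $H$ in $(0,\infty)$ is carried by $\mathcal E$.

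(c) If \eqref{tube} also holds for $|V_1|$, then $\mathcal E$ can be taken to be the set of positive eigenvalues, and $H$ has no singular continuous spectrum.
\end{theorem}

\begin{proposition}\label{examples}
Let $(d+1)/2<q<(d+2)/2$. The following real potentials are $q$-admissible.

(a) $V=\operatorname{div}Q$, where $V\in L^q$ and $|Q|\in L^q$.

(b) $V=W(x)\cos(\xi\cdot x)$, where $W\in L^q$ is arbitrary and $\xi$ lies outside a subset of $\R^d$, depending on $W$, of Hausdorff dimension at most $2\beta<1$.

(c) Any $V\in L^q$ supported in a set $S$ such that $|S\cap T|\le C\theta^{2/d}|T|$ for all tubes $T$ of length $\theta^{-2}$ and width $\theta^{-1}$, $0<\theta\le1$. In this case Theorem~\ref{main}(c) applies.
\end{proposition}

The three exponents in Theorem~\ref{main} cannot be improved.

\begin{theorem}\label{sharp}
(a) Let $q>(d+2)/2$ and $N\ge1$. There is a smooth bounded real potential $V=\partial_1^NQ$, with $V,Q\in L^q$, for which $\Omega_\pm$ exist and are not complete. It satisfies \eqref{tube} with $s=N$.

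(b) Let $q>(d+1)/2$ and $s<a(q)$. There is a smooth bounded real $V\in L^q$ satisfying \eqref{tube} for which $\Omega_\pm$ exist and are not complete.

(c) Let $d\ge3$ and $(d+1)/2<q<(d+2)/2$. There is a $q$-admissible potential for which \eqref{lap} fails on a set of Hausdorff dimension $\beta$.
\end{theorem}

Part (b) is essentially Yafaev's example \cite{Ya}. Part (a) combines his construction with a potential of the type in \cite{IJ}, taken in one dimension less.

Several questions remain open here. We prove no positive result for a general $V\in L^q$ that violates \eqref{tube}. We do not treat the endpoints $s=a(q)$ and $q=(d+2)/2$, or the magnetic and Kato class perturbations of \cite{IS}. We also do not know whether a $q$-admissible potential can have singular continuous spectrum.

The overall scheme follows \cite{Ag} and \cite{IS}. Quadratic variation spaces come from Koch and Tataru \cite{KT1}; see also \cite{HHK}. Bilinear restriction estimates were transferred to such spaces by Candy and Herr \cite{CH}, and we use the argument of \cite{Ca2}. The decomposition into pairs of caps goes back to \cite{TVV}; for the sphere, with its antipodal pairs, see \cite{FLS}. Tao's theorem has been used to control rough potentials in Calder\'on's problem \cite{HKL}, \cite{PV}.

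Sections~\ref{s2} and~\ref{s3} contain the proofs of Theorems~\ref{free} and~\ref{form}. In Section~\ref{s4} we count the resonant energies and bound $R_V$ at the others. Theorem~\ref{main} is proved in Section~\ref{s5}. Proposition~\ref{examples} and Theorem~\ref{sharp} are proved in Section~\ref{s6}.

\section{Proof of Theorem \ref{free}}\label{s2}

If $w\in\mathcal V_j$, then $\widetilde w\in W^{1,2}(\R;L^2)$. Thus $\widetilde w$ is continuous and vanishes at $\pm\infty$, and
\[
\sup_t\|w(t,\cdot)\|_{L^2}\le\|w\|_{(j)}\le C\|w\|_{L^2}.
\]
An \emph{atom} in chart $j$ is a finite sum $w=\sum_i\mathbf 1_{I_i}(t)e^{ith(D_y)}\phi_i$, where the $I_i$ are disjoint bounded intervals and $\widehat{\phi_i}$ is supported in $|\eta|\le k/10$. We write $N_m(w)=(\sum_i\|\phi_i\|_{L^2}^m)^{1/m}$. The Stein--Tomas theorem, applied to each term, gives
\begin{equation}\label{st}
\|w\|_{L^p}\le CN_p(w)\le CN_2(w).
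\end{equation}
The next lemma is standard \cite{KT1}, \cite{HHK}.

\begin{lemma}\label{atoms}
If $w\in\mathcal V_j$ and $\|w\|_{(j)}\le1$, then $w=\sum_{n\ge0}w_n$ in $L^\infty_tL^2_y$, where the $w_n$ are atoms with $N_2(w_n)\le C$ and $N_p(w_n)\le C2^{-n(1-2/p)}$.
\end{lemma}

\begin{proof}
Fix $n$. Starting from $t=-\infty$, mark a point each time $\widetilde w$ has moved a distance $2^{-n}$ from its value at the previous mark. There are at most $4^n$ marks. Freeze $\widetilde w$ between them, and replace it by zero near $+\infty$. This gives a compactly supported step function $s_n$ with $O(4^n)$ steps and $\sup_t\|\widetilde w-s_n\|_{L^2}\le2^{-n}$. Put $s_{-1}=0$ and $\widetilde w_n=s_n-s_{n-1}$. Then $w_n$ has $O(4^n)$ steps, each of norm $O(2^{-n})$.
\end{proof}

By Lemma~\ref{atoms}, \eqref{st}, and the inequalities of Bernstein and Sobolev, every $v\in\mathcal A$ satisfies
\begin{equation}\label{emb}
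\|v\|_{B^*}+\|\nabla v\|_{B^*}+\|v\|_{L^m}\le C_m,\qquad p\le m<\tfrac{2d}{d-2}.
\end{equation}
The same norms of $u\in W^{1,2}$ are therefore at most $C\|u\|_Y$. We also have $\|u\|_Y\le C\|u\|_{W^{1,2}}$ and
\begin{equation}\label{dual}
|\langle F,u\rangle|\le\|F\|_X\|u\|_Y,\qquad
\|F\|_{W^{-1,2}}\le\|F\|_X\le C\|F\|_{B+L^{p'}}.
\end{equation}
Finally, \eqref{emb} shows that
\begin{equation}\label{loc}
\|F\|_X\le C_\rho\|F\|_{W^{-1,2}}\qquad\text{if $F$ is supported in }|x|\le\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{free}]
Let $z=\lambda+i\eps$. The operator $\chi_0(D)R_0(z)$ maps $W^{-1,2}$ to $W^{1,2}$ uniformly in $\eps$. Fix $j\ge1$ and let $w=\chi_j(D)R_0(z)F$. Since $\partial_t\widetilde w$ is the profile of $i\sigma(D)w$, duality gives
\[
\|w\|_{(j)}\le\sup_b|\langle\sigma(D)w,b\rangle|=\sup_b|\langle F,n(D)b\rangle|.
\]
Here $b$ runs over atoms with $N_2(b)\le1$, and
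\[
n=\frac{\chi_j\,\sigma}{|\xi|^2-\overline z}=\frac{\chi_j}{\sigma+2h}-\frac{\chi_j}{\sigma+2h}\cdot\frac{i\eps}{\sigma(\sigma+2h)+i\eps}.
\]
It suffices to prove that $\|n(D)b\|_{(j)}\le C$.

Regard $n$ as a function of $(\sigma,\eta)$, and let $\check n(\tau,\eta)$ be its inverse Fourier transform in $\sigma$. We claim that $\int\sup_\eta|\check n(\tau,\eta)|\,d\tau\le C$. On $\Lambda_j$ we have $\sigma+2h\ge k$, so the first term of $n$ is a fixed function in $C_0^\infty$. The $l$-th $\sigma$-derivative of the second is $O(|\eps|(|\sigma|+|\eps|)^{-l-1})$. Its dyadic piece on $|\sigma|+|\eps|\approx2^i|\eps|$ therefore contributes $O(2^{-i})$, which proves the claim.

The profile of $n(D)b$ is $\int\check n(\tau,D_y)\widetilde b(t-\tau)\,d\tau$, and the quadratic variation of $\widetilde b$ is at most $2N_2(b)$. Minkowski's inequality completes the proof.
\end{proof}

Taking imaginary parts in $\langle F,R_0(z)F\rangle$, we obtain
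\begin{equation}\label{energy}
|\eps|^{1/2}\|R_0(\lambda+i\eps)F\|_{L^2}\le C\|F\|_X.
\end{equation}
Let $\Gamma_\lambda g=2^{-1/2}(2\pi)^{-d/2}k^{(d-2)/2}\,\widehat g(k\,\cdot)\in L^2(\Sp)$. For $g,g'\in L^1\cap L^2$,
\begin{equation}\label{trace}
\lim_{\eps\to0}\frac{|\eps|}\pi\langle R_0(\lambda+i\eps)g,R_0(\lambda+i\eps)g'\rangle=\langle\Gamma_\lambda g,\Gamma_\lambda g'\rangle.
\end{equation}
We will need the following description of the far field.

\begin{lemma}\label{far}
If $\rho\ge1$ and $g\in L^2$ is supported in $|x|\le2\rho$, then
\[
\rho^{-1/2}\|R_0(\lambda\pm i0)g\|_{W^{1,2}(8\rho\le|x|\le16\rho)}\le C\|\Gamma_\lambda g\|_{L^2}+C\rho^{-1}\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We treat the sign $+$. The kernel of $\chi_0(D)R_0(\lambda+i0)$ and its gradient decay rapidly away from the origin. For $j\ge1$ the symbol of $\chi_j(D)R_0(\lambda\pm i0)$ is $(\sigma\mp i0)^{-1}\chi_j/(\sigma+2h)$. Its kernel thus has the form
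\[
K^\pm(t,y)=\int e^{i(y\cdot\eta+th(\eta))}\Big(\int_{\mp\infty}^t\alpha(\tau,\eta)\,d\tau\Big)d\eta,
\]
where $\alpha$ is a Schwartz function supported in $|\eta|\le k/10$. We integrate by parts in $\eta$ and use $|\nabla h|\le1/9$. This shows that $K^+$ decays rapidly in $\{t\le0\}$, that $K^-$ decays rapidly in $\{t\ge0\}$, and that both decay rapidly in $\{|y|\ge|t|/2\}$.

Let $x=(t,y)$ lie in the annulus and let $|x'|\le2\rho$. It follows that $K^-(x-x')=O(\rho^{-N})$ if $t>0$, and $K^+(x-x')=O(\rho^{-N})$ if $t\le0$. Hence, on the annulus,
\[
K^+*g=\mathbf 1_{\{t>0\}}\,(K^+-K^-)*g+O(\rho^{-N}\|g\|_{L^1}),
\]
and likewise with $\nabla K^\pm$ in place of $K^\pm$. Finally, $(K^+-K^-)*g=e^{ith(D_y)}\phi$, where $\phi$ has frequencies in $|\eta|\le k/10$ and $\|\phi\|_{L^2}\le C\|\Gamma_\lambda g\|_{L^2}$.
\end{proof}

\section{Proof of Theorem \ref{form}}\label{s3}

Let $Tf(x)=\int_{\Sp}e^{ikx\cdot\omega}f(\omega)\,d\omega$. We use the bilinear restriction theorem in the following form. Let $(d+1)/2\le q_1<(d+2)/2$ and $0<\theta\le1$. Suppose that $f,g$ are supported in sets $\kappa,\kappa'$ of diameter at most $C_0\theta$, and that $\theta\le\dist(\kappa,\kappa'\cup-\kappa')\le C_0\theta$. Then
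\begin{equation}\label{tao}
\|Tf\cdot Tg\|_{L^{q_1'}}\le C\theta^{-a(q_1)}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
For $d\ge3$ this is Tao's theorem \cite[Theorem 1.1 and Section 9]{Ta}, with the rescaling of \cite{TVV}. A statement that includes the dependence on $\theta$ is \cite[Theorem 1.8]{Ca}. One may replace $\kappa'$ by $-\kappa'$, because this amounts to conjugating $Tg$. After a finite subdivision the two sets then lie on one elliptic graph. For $d=2$, \eqref{tao} follows by interpolating the elementary $L^2$ bound for transversal arcs with the Stein--Tomas theorem.

For dyadic $\theta\le1$ let $\mathcal D_\theta$ be the partition of $\Sp$ obtained by radial projection of the dyadic cubes of side $\theta$ on the faces of $[-1,1]^d$. Put $\mathcal D_2=\{\Sp\}$. Two caps $\kappa,\kappa'\in\mathcal D_\theta$ are \emph{related}, written $\kappa\sim\kappa'$, if $\dist(\kappa,\kappa'\cup-\kappa')<\theta$. Each cap is related to $O(1)$ caps, and related caps have related parents.

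In a given chart we use two multipliers. The first, $P_\kappa$, has symbol $\mathbf 1_{k\kappa}(h(\eta),\eta)$. The second, $M_\theta$, has symbol $\Theta(\sigma/\theta^2)$, where $\Theta\in C_0^\infty(-1,1)$ and $\Theta(0)=1$. We put $M_2=\mathrm{Id}$.

Let $w$ be an atom. Then $P_\kappa w$ is an atom, and $\sum_{\kappa\in\mathcal D_\theta}N_2(P_\kappa w)^2=N_2(w)^2$. The profile of $M_\theta w$ is $\int\check\Theta(\tau)\widetilde w(t-\theta^{-2}\tau)\,d\tau$. So $M_\theta w$ is an average of atoms with the same data $\phi_i$ as $w$. Moreover $\|\widetilde w(\cdot-\tau)-\widetilde w\|_{L^2(\R^d)}^2\le C|\tau|N_2(w)^2$, and therefore
\begin{equation}\label{mod}
\|(\mathrm{Id}-M_\theta)w\|_{L^2}\le C\theta^{-1}N_2(w).
\end{equation}

For $u\in\mathcal V_i$, $v\in\mathcal V_j$, and $V\in L^q$ we define
\[
\mathcal B_\theta=\sum_{\kappa\sim\kappa'\in\mathcal D_\theta}\int V\cdot M_\theta P_\kappa u\cdot\overline{M_\theta P_{\kappa'}v}\,dx.
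\]
The multipliers are taken in chart $i$ for $u$ and in chart $j$ for $v$. Then $\mathcal B_2=\langle Vu,v\rangle$. Bernstein's inequality gives $|\mathcal B_\theta|\le C\theta^{(d+1)/q}\|V\|_{L^q}\|u\|_{L^2}\|v\|_{L^2}$, which tends to zero. Hence
\begin{equation}\label{tele}
\langle Vu,v\rangle=\sum_{\theta\le1}(\mathcal B_{2\theta}-\mathcal B_\theta).
\end{equation}

\begin{lemma}\label{key}
Let $(d+1)/2<q<(d+2)/2$ and $\delta>0$. For every $V\in L^q$ and dyadic $\theta\le1$,
\[
|\mathcal B_{2\theta}-\mathcal B_\theta|\le C_\delta\,\theta^{-a(q)-\delta}\big(m_\theta(V,0)+m_\theta(V,k)\big)\|u\|_{(i)}\|v\|_{(j)}.
\]
\end{lemma}

\begin{proof}
The difference $\mathcal B_{2\theta}-\mathcal B_\theta$ is a sum of integrals $\int V\Pi$, where $\Pi=\Pi(u,v)$ runs over the products
\begin{align}
&M_{2\theta}P_\kappa u\cdot\overline{M_{2\theta}P_{\kappa'}v},&&\kappa\not\sim\kappa'\text{ with related parents},\label{t1}\\
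&(M_{2\theta}-M_\theta)P_\kappa u\cdot\overline{M_{2\theta}P_{\kappa'}v},&&\kappa\sim\kappa',\label{t2}\\
&M_{\theta}P_\kappa u\cdot\overline{(M_{2\theta}-M_\theta)P_{\kappa'}v},&&\kappa\sim\kappa',\label{t3}
\end{align}
with $\kappa,\kappa'\in\mathcal D_\theta$. Each cap occurs in $O(1)$ products.

We first locate the frequencies of $\Pi$. Fix $e\in\kappa$. The two factors have frequencies within $C\theta^2$ of $k\kappa$ and $-k\kappa'$, and $\kappa'$ lies within $C\theta$ of $e$ or of $-e$. So $\widehat\Pi$ is supported in a box
\[
|(\xi-\xi_0)\cdot e|\le C\theta^2,\quad|\xi-\xi_0|\le C\theta,\qquad\text{where }\xi_0=0\text{ or }\xi_0=2ke.
\]
Divide a bump function adapted to this box by $\widehat\varphi_{\theta,e}(\xi-\xi_0)$. This gives $\Pi=(e^{i\xi_0\cdot x}\varphi_{\theta,e})*K*\Pi$ with $\|K\|_{L^1}\le C$. Consequently
\[
\Big|\int V\Pi\,dx\Big|\le C\big(m_\theta(V,0)+m_\theta(V,k)\big)\|\Pi\|_{L^{q'}}.
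\]
It remains to prove that
\begin{equation}\label{sum}
\sum_\Pi\|\Pi(u,v)\|_{L^{q'}}\le C_\delta\theta^{-a(q)-\delta}\|u\|_{(i)}\|v\|_{(j)}.
\end{equation}

Suppose first that $u$ and $v$ are atoms. We claim that, for $q<q_1<(d+2)/2$,
\begin{equation}\label{atombound}
\|\Pi(u,v)\|_{L^{q_1'}}\le C\theta^{-a(q_1)}N_2(P_\kappa u)N_2(P_{\kappa'}v).
\end{equation}
For \eqref{t1} we may omit $M_{2\theta}$, by Minkowski's inequality. Let $Tf_l$ and $Tg_m$ be the free waves that make up $P_\kappa u$ and $P_{\kappa'}v$. Then
\[
|P_\kappa u\cdot P_{\kappa'}v|\le\Big(\sum_l|Tf_l|^2\Big)^{1/2}\Big(\sum_m|Tg_m|^2\Big)^{1/2}.
\]
Apply \eqref{tao} to $\sum\pm f_l$ and $\sum\pm g_m$ with independent random signs. Khintchine's inequality then gives \eqref{atombound}.

For \eqref{t2} and \eqref{t3}, put $a_1=a(q_1)\in(0,1)$ and $1/m=a_1/2+(1-a_1)/p$. Then $1/m+1/p=1/q_1'$. Interpolation between \eqref{mod} and \eqref{st} bounds the factor containing $M_{2\theta}-M_\theta$ in $L^m$ by $C\theta^{-a_1}N_2$. The other factor is bounded in $L^p$ by \eqref{st}. This proves \eqref{atombound}.

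By \eqref{st} we also have $\|\Pi(u,v)\|_{L^{p/2}}\le CN_p(u)N_p(v)$. For small $c>0$ define $q_1$ by $1/q=(1-c)/q_1+2c/(d+1)$. Then $q<q_1<(d+2)/2$ and $(1-c)a(q_1)=a(q)$. Since $(p/2)'=(d+1)/2$, H\"older's inequality gives
\[
\|\Pi(u,v)\|_{L^{q'}}\le C\theta^{-a(q)}\big(N_2(P_\kappa u)N_2(P_{\kappa'}v)\big)^{1-c}\big(N_p(u)N_p(v)\big)^c.
\]
There are $O(\theta^{1-d})$ products, and $\sum_\Pi N_2(P_\kappa u)N_2(P_{\kappa'}v)\le CN_2(u)N_2(v)$. Thus
\[
\sum_\Pi\|\Pi(u,v)\|_{L^{q'}}\le C\theta^{-a(q)-c(d-1)}\big(N_2(u)N_2(v)\big)^{1-c}\big(N_p(u)N_p(v)\big)^c.
\]

For general $u,v$ of norm one, write $u=\sum u_n$ and $v=\sum v_{n'}$ as in Lemma~\ref{atoms}. The series $\sum\Pi(u_n,v_{n'})$ converges uniformly to $\Pi(u,v)$. The last bound is summable in $n$ and $n'$, because of the factor $(N_p(u_n)N_p(v_{n'}))^c$. This gives \eqref{sum} if $c(d-1)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{form}]
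We prove two statements:
\begin{enumerate}
\item[(i)] $\|Vu\|_X\le C\|u\|_Y$;
\item[(ii)] if $\|u_n\|_Y\le1$ and $u_n\to0$ in $L^2_{\rm loc}$, then $\|Vu_n\|_X\to0$.
\end{enumerate}
These imply \eqref{small}. Otherwise there would be $u_n$ with $\|u_n\|_Y=1$ and $\|Vu_n\|_X>\varepsilon+n\|u_n\|_{L^2(|x|\le n)}$. Then $u_n\to0$ in $L^2_{\rm loc}$ by (i), which contradicts (ii).

Let $v\in\mathcal A$. Since $p\le2r'<2d/(d-2)$, \eqref{emb} gives $|\langle V_0u,v\rangle|\le C\|V_0\|_{L^r}\|u\|_Y$. For $V_1$ we write $u=\sum_i\chi_i(D)u$. Suppose that $i=0$, or that $v$ is in the unit ball of $W^{1,2}$. Then one factor is controlled in $W^{1,2}$ and the other in $L^p$. The exponent $m$ defined by $1/m+1/p=1/q'$ lies in $[2,p]$, so the term is at most $C\|V_1\|_{L^q}\|u\|_Y$. The remaining terms are bounded by \eqref{tele} and Lemma~\ref{key}, with $\delta<s-a(q)$. This proves (i).

For (ii), note that the series \eqref{tele} converges uniformly, so it suffices to treat finitely many $\theta$. The finitely many terms that remain are bounded in terms of $\|V_0\|_{L^r}$ and $\|V_1\|_{L^q}$. We may therefore replace $V_0$ and $V_1$ in them by continuous functions of compact support. The factors involving $v$ are bounded in $L^2_{\rm loc}$. So it suffices to show that the factors involving $u_n$ tend to zero in $L^2_{\rm loc}$.

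The $u_n$ are bounded in $B^*$, so $u_n\to0$ in $\mathcal S'$. Hence $w_n=\chi_i(D)u_n$, $i\ge1$, tends to zero pointwise and boundedly. This also disposes of $\chi_0(D)u_n=u_n-\sum_{i\ge1}\chi_i(D)u_n$. Since $w_n$ is bounded in $L^\infty_tL^2_y$, we have $w_n(t,\cdot)\to0$ weakly in $L^2$ for each $t$. The value $[e^{i\tau h(D_y)}P_\kappa w_n(t,\cdot)](y)$ is the inner product of $w_n(t,\cdot)$ with a fixed $L^2$ function. By dominated convergence, $M_\theta P_\kappa w_n\to0$ pointwise and boundedly. This proves (ii).
\end{proof}

\section{The operators $R_V(\lambda\pm i\eps)$}\label{s4}

In this section and the next, $V=V_0+V_1$ is $q$-admissible. Let $q^*=\max(q,q')$, so that $\beta=a(q)q^*/2$.

\begin{lemma}\label{count}
The set of $k>0$ that are resonant for $V_1$ has Hausdorff dimension at most $\beta$. It is empty if $|V_1|$ satisfies \eqref{tube}.
\end{lemma}

\begin{proof}
The second statement follows from $m_\theta(V_1,k)\le m_\theta(|V_1|,0)$. For the first, fix a compact interval $I\subset(0,\infty)$. Let $k_l\in I$ be $\theta^2$-separated, and let $e_l$ be any unit vectors. Write $\xi^\perp=\xi-(\xi\cdot e)e$. Considering the cases $\xi\cdot e\ge k$ and $\xi\cdot e<k$, one checks that
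\[
\big||\xi|-2k\big|\le2|\xi\cdot e-2k|+|\xi^\perp|^2/k.
\]
Hence $\widehat\varphi_{\theta,e_l}(\xi-2k_le_l)\le C\exp(-c\theta^{-2}||\xi|-2k_l|)$, and the sum of these functions over $l$ is bounded.

The map $W\mapsto\big((e^{-2ik_le_l\cdot x}W)*\varphi_{\theta,e_l}\big)_l$ is therefore bounded from $L^2$ to $\ell^2L^2$. It is also bounded from $L^1$ to $\ell^\infty L^1$ and from $L^\infty$ to $\ell^\infty L^\infty$. By interpolation,
\begin{equation}\label{orth}
\sum_lm_\theta(V_1,k_l)^{q^*}\le C\|V_1\|_{L^q}^{q^*}.
\end{equation}

Let $s>a(q)$. By \eqref{orth}, the set $\{k\in I:m_\theta(V_1,k)>\theta^s\}$ is covered by $C\theta^{-sq^*}$ intervals of length $2\theta^2$. In view of \eqref{tube}, a resonant $k\in I$ lies in this set for infinitely many dyadic $\theta$. So the resonant $k$ form a set of dimension at most $sq^*/2$. Now let $s\to a(q)$.
\end{proof}

\begin{lemma}\label{res}
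Assume that $k$ is nonresonant for $V_1$ and that $\lambda=k^2$ is not an eigenvalue of $H$. Then, uniformly for $0<|\eps|\le1$,
\[
\|R_V(\lambda+i\eps)F\|_Y+|\eps|^{1/2}\|R_V(\lambda+i\eps)F\|_{L^2}\le C\|F\|_X.
\]
\end{lemma}

\begin{proof}
The bound on the second term follows from the bound on the first, as in \eqref{energy}. Suppose that the latter fails. Then there are $z_n=\lambda+i\eps_n$ and $u_n=R_V(z_n)F_n$ with $\|u_n\|_Y=1$ and $\|F_n\|_X\to0$. Necessarily $\eps_n\to0$, and we may assume that the $\eps_n$ have one sign. By \eqref{dual},
\begin{equation}\label{norad}
|\eps_n|\,\|u_n\|_{L^2}^2\le|\langle F_n,u_n\rangle|\to0.
\end{equation}

By \eqref{emb}, a subsequence converges weakly in $W^{1,2}_{\rm loc}$ to a solution $u$ of $(-\Delta+V-\lambda)u=0$. Multiplication by $V$ is locally compact from $W^{1,2}$ to $W^{-1,2}$, so the equation shows that $u_n\to u$ strongly in $W^{1,2}_{\rm loc}$. Apply Theorems~\ref{free} and~\ref{form} to $u_n=R_0(z_n)(F_n-Vu_n)$. With $\varepsilon$ small, this shows that $u\ne0$. We will prove that $u\in W^{1,2}$, which makes $\lambda$ an eigenvalue and gives a contradiction.

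Let $\alpha(\rho)=\rho^{-1/2}\|u\|_{W^{1,2}(\rho\le|x|\le2\rho)}$. This function is bounded for $\rho\geq1$. Fix a small $\varepsilon$ and $\rho\ge\max(1,\rho_\varepsilon)$. Let $\zeta(x)=\zeta_1(x/\rho)$, where $\zeta_1$ is smooth, vanishes for $|x|\le1$, and equals one for $|x|\ge2$. Then $w_n=\zeta u_n$ satisfies
\[
w_n=R_0(z_n)(g+G_n),\qquad g=[-\Delta,\zeta]u,
\]
where $G_n=\zeta F_n+[-\Delta,\zeta](u_n-u)-Vw_n$. We have $\rho^{1/2}\|g\|_{L^2}+\|g\|_X\le C\alpha(\rho)$.

The first two terms of $G_n$ tend to zero in $X$, by \eqref{dual} and \eqref{loc}. Since $w_n=0$ for $|x|\le\rho_\varepsilon$, \eqref{small} gives $\|Vw_n\|_X\le\varepsilon\|w_n\|_Y$. By Theorem~\ref{free} and absorption, $\|w_n\|_Y\le C\alpha(\rho)+o(1)$. Consequently
\begin{equation}\label{Gn}
\limsup_{n\to\infty}\|G_n\|_X\le C\varepsilon\,\alpha(\rho).
\end{equation}
Here and below, $C$ does not depend on $\varepsilon$ or $\rho$.

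Now $R_0(z_n)g=w_n-R_0(z_n)G_n$. Multiply by $|\eps_n|^{1/2}$ and take $L^2$ norms. By \eqref{trace}, \eqref{norad}, \eqref{energy}, and \eqref{Gn}, we get $\|\Gamma_\lambda g\|_{L^2}\le C\varepsilon\alpha(\rho)$.

On the annulus $8\rho\le|x|\le16\rho$ we have $u_n=R_0(z_n)g+R_0(z_n)G_n$. There the first term converges in $W^{1,2}$ to $R_0(\lambda\pm i0)g$, which is bounded by Lemma~\ref{far}. The second term is bounded by Theorem~\ref{free}, \eqref{emb}, and \eqref{Gn}. The result is
\[
\alpha(8\rho)\le C(\varepsilon+\rho^{-1})\alpha(\rho).
\]
So $\alpha(8\rho)\le\alpha(\rho)/8$ for all large $\rho$. Therefore $\alpha(\rho)=O(1/\rho)$, and $u\in W^{1,2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\emph{Proof of parts (b) and (c).} Let $\mathcal E$ consist of the positive eigenvalues and the squares of the resonant $k$. The eigenvalues form a countable set, so Lemma~\ref{count} bounds the dimension of $\mathcal E$. The bound \eqref{lap} follows from Lemma~\ref{res}, \eqref{emb}, and \eqref{dual}.

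For $f\in C_0^\infty$, the singular part of the spectral measure $\mu_f$ is carried by the set where $\Im\langle R_V(\lambda+i\eps)f,f\rangle\to\infty$ as $\eps\downarrow0$. By \eqref{lap}, the positive points of this set lie in $\mathcal E$. Such $f$ are dense, so (b) follows. Under the hypothesis of (c) there are no resonant $k$. Then $\mathcal E$ is countable and carries no continuous measure.

\medskip
\emph{Proof of part (a).} By complex conjugation it suffices to treat $\Omega_+$. Let $P_{\rm ac}$ be the projection onto $L^2_{\rm ac}(H)$.

\emph{Step 1: the weak limit.} Let $\widehat g\in C_0^\infty(\R^d\setminus0)$, and let $f\in L^2_{\rm ac}(H)$ have a bounded, compactly supported spectral density. Set $u_0=e^{-itH_0}g$ and $u=e^{-itH}f$. We claim that
\begin{equation}\label{cook}
\int_\R|\langle Vu_0(t),u(t)\rangle|\,dt<\infty.
\end{equation}
By stationary phase,
\[
\int\sup_{D_j}|u_0|\,dt\le C2^{j(1-d/2)},\qquad\int\sup_{D_j}|u_0|^2\,dt\le C2^{j(1-d)}.
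\]
Since $V$ is in the Kato class, $e^{-H}$ maps $L^2$ to $L^\infty$ \cite{Si}. Thus $u(t,x)=\langle e^{-itH}e^Hf,\phi_x\rangle$, with $\phi_x$ bounded in $L^2$. Plancherel's theorem in $t$ gives $\sup_x\int|u(t,x)|^2dt<\infty$.

Note that $V\mathbf 1_{\{|V|\le1\}}\in L^q$ and $V\mathbf 1_{\{|V|>1\}}\in L^1$. Write $V=V'+V''$, where $V''$ is the restriction of $V$ to the set $|V|\le(1+|x|)^{-\nu}$, and $0<\nu(q-1)<(d-1)/2$. Then $\|V'\|_{L^1(D_j)}\le C2^{j\nu(q-1)}$. By the Cauchy--Schwarz inequality in $t$, the contribution of $V'$ to \eqref{cook} is at most
\[
C\sum_j2^{j\nu(q-1)}2^{j(1-d)/2}<\infty.
\]
Also $\|V''\|_{L^2(D_j)}\le C2^{j(d/2-1-c)}$ for some $c>0$. For $d\ge3$ this is H\"older's inequality, since $2<q<d$. For $d=2$ it follows from $q<2$ and the pointwise bound on $V''$. Hence $\int\|V''u_0\|_{L^2}dt<\infty$, and \eqref{cook} follows.

By \eqref{cook} and density, $P_{\rm ac}e^{itH}e^{-itH_0}$ converges weakly as $t\to\infty$ to a contraction $\Omega$ that intertwines $H_0$ and $H$. Taking Abel means and using Plancherel's theorem, we get, with $z=\lambda+i\eps$,
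\begin{equation}\label{abel}
\langle f,\Omega g\rangle=\lim_{\eps\downarrow0}\int_\R\frac\eps\pi\langle R_V(z)P_{\rm ac}f,R_0(z)g\rangle\,d\lambda,\qquad f,g\in L^2.
\end{equation}

\emph{Step 2: comparison at a fixed energy.} Let $\mathcal F\subset C_0^\infty$ be a countable set that contains an $L^2$-dense subset of $C_0^\infty(|x|<n)$ for every $n$. For almost every $\lambda>0$ the following hold. First, $\lambda\notin\mathcal E$. Second, for all $f,\phi\in\mathcal F$, the quantity $\langle R_V(z)f,\phi\rangle$ converges and $\frac\eps\pi\|R_V(z)f\|_{L^2}^2\to\mu_f'(\lambda)$ as $\eps\downarrow0$. Fix such a $\lambda$. For a family $w_\eps$ in $L^2$ write
\[
[w_\eps]=\limsup_{\eps\downarrow0}(\eps/\pi)^{1/2}\|w_\eps\|_{L^2}.
\]

By \eqref{loc}, the closure of $\mathcal F$ in the $X$ norm contains every compactly supported element of $W^{-1,2}$. By \eqref{small} and density, it contains $Vu$ for every $u\in W^{1,2}$.

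Let $f\in\mathcal F$ and $u_\eps=R_V(z)f$. This family is bounded in $Y$ by Lemma~\ref{res}, and it converges in $L^2_{\rm loc}$ by the choice of $\lambda$ and Rellich's theorem. By \eqref{small}, $Vu_\eps$ is Cauchy in $X$ as $\eps\downarrow0$. So $\limsup_{\eps\downarrow0}\|f-Vu_\eps-g\|_X$ can be made arbitrarily small with $g\in\mathcal F$. Since $u_\eps=R_0(z)(f-Vu_\eps)$, \eqref{energy} gives
\begin{equation}\label{one}
\inf_{g\in\mathcal F}\,[R_V(z)f-R_0(z)g]=0\qquad\text{for every }f\in\mathcal F.
\end{equation}
The same argument applies to $R_0(z)g=R_V(z)(g+VR_0(z)g)$, with the roles of Theorem~\ref{free} and Lemma~\ref{res} exchanged. It gives
\begin{equation}\label{two}
\inf_{f\in\mathcal F}\,[R_V(z)f-R_0(z)g]=0\qquad\text{for every }g\in\mathcal F.
\end{equation}

Let $g_n$ be a minimizing sequence in \eqref{one}. By \eqref{trace}, $\Gamma_\lambda g_n$ converges in $L^2(\Sp)$. Its limit $\Phi_f(\lambda)$ satisfies
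\begin{equation}\label{amp}
\|\Phi_f(\lambda)\|_{L^2}^2=\mu_f'(\lambda),\qquad
\frac\eps\pi\langle R_V(z)f,R_0(z)g\rangle\to\langle\Phi_f(\lambda),\Gamma_\lambda g\rangle
\end{equation}
for all $g\in\mathcal S$. It follows that $[R_V(z)f-R_0(z)g]=\|\Phi_f(\lambda)-\Gamma_\lambda g\|_{L^2}$. Since $\Gamma_\lambda\mathcal F$ is dense in $L^2(\Sp)$, \eqref{two} shows that $\{\Phi_f(\lambda):f\in\mathcal F\}$ is dense as well.

\emph{Step 3: conclusion.} For almost every $\lambda$ we have $[R_V(z)(f-P_{\rm ac}f)]=0$. So the integrand in \eqref{abel} converges almost everywhere to the limit in \eqref{amp} for $\lambda>0$, and to zero for $\lambda<0$. It is dominated by the geometric mean of the Poisson integrals of two $L^1$ densities, and this mean converges in $L^1$. Hence
\[
\langle f,\Omega g\rangle=\int_0^\infty\langle\Phi_f(\lambda),\Gamma_\lambda g\rangle\,d\lambda,\qquad f\in\mathcal F,\ g\in\mathcal S.
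\]
The map $g\mapsto(\Gamma_\lambda g)_\lambda$ is the spectral representation of $H_0$, and in it $\Omega^*f$ is represented by $\Phi_f$. By \eqref{amp}, $\|\Omega^*f\|_{L^2}=\|P_{\rm ac}f\|_{L^2}$. Thus $\Omega^*$ is an isometry on $L^2_{\rm ac}(H)$.

Suppose $\Omega g=0$. Then $\Omega\psi(H_0)g=0$ for all bounded Borel functions $\psi$. Therefore $\langle\Phi_f(\lambda),\Gamma_\lambda g\rangle=0$ for all $f\in\mathcal F$ and almost every $\lambda$. By the density proved in Step 2, $g=0$. So $\Omega$ is unitary from $L^2$ onto $L^2_{\rm ac}(H)$. Finally,
\[
\|e^{itH}e^{-itH_0}g-\Omega g\|_{L^2}^2=2\|g\|_{L^2}^2-2\Re\langle P_{\rm ac}e^{itH}e^{-itH_0}g,\Omega g\rangle\to0.
\]
Thus $\Omega_+=\Omega$ exists and is complete. \qed

\section{Examples and counterexamples}\label{s6}

\begin{proof}[Proof of Proposition \ref{examples}]
For (a), we have $\|\nabla\varphi_{\theta,e}\|_{L^1}\le C\theta$ and $a(q)<1$.

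For (b), let $\widehat{\varphi_\theta}(\xi)=e^{-|\xi|^2/\theta^2}$. Each $\varphi_{\theta,e}$ is the convolution of $\varphi_\theta$ with a probability measure. So it suffices to show that $\|(e^{i\xi\cdot x}W)*\varphi_\theta\|_{L^q}=O(\theta^s)$ for some $s>a(q)$. The proof of \eqref{orth} gives $\sum_l\|(e^{i\xi_l\cdot x}W)*\varphi_\theta\|_{L^q}^{q^*}\le C$ for $\theta$-separated points $\xi_l$. As in Lemma~\ref{count}, the exceptional $\xi$ form a set of dimension at most $a(q)q^*=2\beta$.

For (c), tiling by tubes gives $\mathbf 1_S*\varphi_{\theta,e}\le C\theta^{2/d}$. By H\"older's inequality,
\[
\big\||V|*\varphi_{\theta,e}\big\|_{L^q}\le C\theta^{2/(dq')}\|V\|_{L^q}.
\]
The inequality $2/(dq')>a(q)$ is equivalent to $q<(d+2)/2$.
\end{proof}

We turn to Theorem~\ref{sharp}. The next lemma abstracts Yafaev's construction \cite{Ya}. In it we write $x=(y,z)\in\R^{d-1}\times\R$, and $\|\cdot\|$ is the $L^2_y$ norm for fixed $z$.

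\begin{lemma}\label{channel}
Let $c>0$ and $E\in\R$. Let $V,\psi_0,\psi_1$ be smooth real functions supported in $\Sigma=\{z\ge1,\ |y|\le Cz^{1-c}\}$, with $V$ bounded. Put $\mathfrak h=-\Delta_y+V-E$. Assume that, as $z\to\infty$, $\|\psi_0\|$ has a positive limit, $\|\psi_1\|\to0$, and
\begin{equation}\label{adia}
\|\mathfrak h\psi_0\|+\|\mathfrak h\psi_1-2\partial_z\psi_0\|+\|\partial_z\psi_1\|+\|\partial_z^2\psi_0\|+\|\partial_z^2\psi_1\|=O(z^{-1-c}).
\end{equation}
Then $\Omega_\pm$ exist and are not complete.
\end{lemma}

\begin{proof}
Let $\widehat f\in C_0^\infty$ vanish near the $z$-axis. Then $\|e^{-itH_0}f\|_{L^2(\Sigma)}=O(|t|^{-N})$ by nonstationary phase. So $\Omega_\pm$ exist by Cook's method.

Let $\widehat g\in C_0^\infty(0,\infty)$, let $g_t=e^{it\partial_z^2}g$, and set $u(t)=e^{-iEt}(g_t\psi_0+g_t'\psi_1)$. A computation gives
\[
e^{iEt}(H-i\partial_t)u=g_t(\mathfrak h\psi_0-\partial_z^2\psi_0)+g_t'(\mathfrak h\psi_1-2\partial_z\psi_0-\partial_z^2\psi_1)-2g_t''\partial_z\psi_1.
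\]
As $t\to\infty$, $g_t$ is concentrated where $z\approx t$. So the right side is $O(t^{-1-c})$ in $L^2$, and $Ug=\lim_{t\to\infty}e^{itH}u(t)$ exists.

The map $U$ is a nonzero multiple of an isometry, and it intertwines $E-\partial_z^2$ with $H$. Its range therefore lies in $L^2_{\rm ac}(H)$. Since $u(t)$ is supported in $\Sigma$, we have $\langle Ug,\Omega_+f\rangle=\lim\langle u(t),e^{-itH_0}f\rangle=0$. Thus $\Omega_+$ is not complete. By complex conjugation, neither is $\Omega_-$.
\end{proof}

Below, $\lessapprox$ and $\widetilde O$ allow a power of the logarithm of the large parameter. We fix a real $\chi_*\in C_0^\infty$ equal to one near the origin. The functions in parts (a) and (b) are defined for large $z$ and are then cut off smoothly in $z$.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $0<\nu<1/2$ and
\[
G=z^{-\nu(d-1)/2}\exp\Big(-\frac{|y|^2}{2z^{2\nu}}\Big),\qquad\chi=\chi_*\Big(\frac{y}{z^\nu\log z}\Big).
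\]
Take $E=0$, $V=\chi\Delta_yG/G$, $\psi_0=\chi G$, and $\psi_1=\chi G\,\nu|y|^2/(2z)$. Where $\chi\neq1$, $G$ is smaller than any power of $z$. Where $\chi=1$, we have $\mathfrak h\psi_0=0$ and
\[
\mathfrak h\psi_1=-\frac{2\nu}z\Big(y\cdot\nabla_yG+\frac{d-1}2G\Big)=2\partial_zG.
\]
Also $\|\psi_1\|\lessapprox z^{2\nu-1}$, and each $z$-derivative gains a factor $\widetilde O(z^{-1})$. So Lemma~\ref{channel} applies.

Since $|V|\lessapprox z^{-2\nu}$, we have $V\in L^m$ for all $m>(d-1)/2+1/(2\nu)$. For such $m\le q$, Young's inequality gives \eqref{tube} with $s=(d+1)(1/m-1/q)$. This exponent approaches $a(q)$ as $\nu\to1/2$ and $m\to(d+1)/2$.
\end{proof}

For the other two parts we confine a wave by Bragg reflection. Let $(x_1,x'')\in\R\times\R^n$, let $k\in[1,2]$, let $L$ be large, and let $L^{1/2}\le w\le L$. Set
\begin{gather*}
G=L^{-1/2}w^{-n/2}\exp\Big(-\frac{x_1^2}{2L^2}-\frac{|x''|^2}{2w^2}\Big),\qquad
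\chi=\chi_*\Big(\frac{x_1}{L\log L},\frac{x''}{w\log L}\Big),\\
\mu_0=\frac{2ik\partial_1G+\Delta''G}G,\qquad\mu=\chi\mu_0,\\
Q=2\Re\big((2ik)^{-N}\mu e^{2ikx_1}\big),\qquad V=\partial_1^NQ,
\end{gather*}
where $\Delta''$ is the Laplacian in $x''$. Then $|V|+|Q|\lessapprox L^{-1}$ and $V=2\Re(\mu e^{2ikx_1})+\widetilde O(L^{-2})$.

For $\ell=c_0+c_1x_1/L+c_2|x''|^2/w^2$ with bounded complex coefficients, put
\[
\Psi_\ell=2\Re\Big(\chi G\ell\,e^{ikx_1}-\frac{\mu\chi G\ell}{8k^2}\,e^{3ikx_1}\Big).
\]
The second term cancels the third harmonic in $V\Psi_\ell$. Each of $\mu$, $\partial_1$, and $\Delta''$ gains a factor $\widetilde O(L^{-1})$ on the amplitudes. We obtain
\begin{equation}\label{bragg}
(-\Delta+V-k^2)\Psi_\ell=2\Re\big(\mathcal L(G\ell)e^{ikx_1}\big)+\widetilde O(L^{-2})\quad\text{in }L^2(\R^{1+n}),
\end{equation}
where $\mathcal LA=-2ik\partial_1A-\Delta''A+\mu_0\overline A$. By the choice of $\mu_0$, $\mathcal LG=0$. Also $\|\Psi_1\|_{L^2}$ has a positive limit as $L\to\infty$.

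\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We use this construction in the variable $y=(x_1,x'')$, so that $n=d-2$. Take $k=E=1$, $L=z^\gamma$, and $w=z^\nu$, where $1/2<\gamma<2\nu<1$. Let $\psi_0=\Psi_1$ and $\psi_1=\Psi_\ell$, with
\[
\ell=\frac{\nu|x''|^2-i\gamma x_1}{2z}.
\]
A direct computation gives
\begin{align*}
\mathcal L(G\ell)&=-\frac{2\nu}z\Big(x''\cdot\nabla''G+\frac n2G\Big)-\frac{2\gamma}z\Big(x_1\partial_1G+\frac12G\Big)+\frac{i\gamma x_1}z\Delta''G\\
&=2\partial_zG+\frac{i\gamma x_1}{z}\Delta''G.
\end{align*}
The last term has norm $O(z^{-1+\gamma-2\nu})$. The error in \eqref{bragg} is $\widetilde O(z^{-2\gamma})$, and $\partial_z\psi_0=2\Re(\partial_zG\,e^{ix_1})+\widetilde O(z^{-1-\gamma})$. As before, $\|\psi_1\|\lessapprox z^{2\nu-1}$ and each $z$-derivative gains $\widetilde O(z^{-1})$. So \eqref{adia} holds, and Lemma~\ref{channel} applies.

The functions $V$ and $Q$ are $\widetilde O(z^{-\gamma})$, and their supports have cross-sections of measure $\widetilde O(z^{\gamma+\nu(d-2)})$. They lie in $L^q$ if $\gamma(q-1)>1+\nu(d-2)$. Since $q>(d+2)/2$, this holds when $\gamma$ is close to $1$. Finally, $\|\partial_1^N\varphi_{\theta,e}\|_{L^1}\le C\theta^N$ gives \eqref{tube} with $s=N$.
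\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Now take $n=d-1$, $w=L^{1/2}$, and $N=1$. We obtain blocks $V_{k,L}=\partial_1Q_{k,L}$ and functions $\Psi=\Psi_1$. They are supported in a box of length $O(L\log L)$ and width $O(L^{1/2}\log L)$, and they satisfy
\[
\|V_{k,L}\|_{L^q}^q+\|Q_{k,L}\|_{L^q}^q\lessapprox L^{-\beta},\qquad
\|(-\Delta+V_{k,L}-k^2)\Psi\|_{L^2}\lessapprox L^{-2}\|\Psi\|_{L^2}.
\]

Let $L_j$, $j\geq j_0$, increase very rapidly, where $j_0>3+1/\beta$. Put $N_j=\lfloor L_j^{\beta-1/j}\rfloor$, $\rho_j=L_j^{1+1/j}$, and $k_{j,l}=1+l/N_j$ for $0\le l<N_j$. Place disjoint translates of the $N_j$ blocks $V_{k_{j,l},L_j}$ in the annulus $\rho_j\le|x|\le2\rho_j$, and let $V$ be the sum of all the blocks. Then $V=\partial_1Q$ with $V,Q\in L^q$. So $V$ is $q$-admissible.

If $|k-k_{j,l}|\le L_j^{-1-2/j}$, the corresponding translate of $\Psi$ satisfies
\[
\|(H-k^2)\Psi\|_B\le C\rho_jL_j^{-1-2/j}\|\Psi\|_{B^*}=CL_j^{-1/j}\|\Psi\|_{B^*}.
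\]
On the other hand, \eqref{lap} at $\lambda=k^2$ implies $\|\Psi\|_{B^*}\le C\|(H-k^2)\Psi\|_B$ for all $\Psi\in C_0^\infty$. Hence \eqref{lap} fails for every $k$ in
\[
\bigcap_{j\ge j_0}\ \bigcup_l\,[k_{j,l},\,k_{j,l}+L_j^{-1-2/j}].
\]
If $L_j$ increases fast enough, this Cantor set has Hausdorff dimension at least $\lim_j(\beta-1/j)/(1+2/j)=\beta$, by \cite[Example 4.6]{Fa}. Theorem~\ref{main}(b) gives the opposite inequality.
\end{proof}

\end{document}
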